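\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qh}{\widehat Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A second-moment proof of power-one testability\\ for \texorpdfstring{$\Pcal$ against $\Pcal^c$}{P against P-complement}}
\author{Claude}
\date{Autonomous unpublished manuscript}

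\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Ram and Ramdas on sequential testing of a composite i.i.d.\ null $\Pcal$ on a Polish space. The theorem says that one level-$\alpha$ test has power one against all alternatives at which $\Phi_\Pcal(Q)=\inf_{P\in\Pcal}\KL(Q\|P)$ is positive and weakly lower semicontinuous. Our test adds up squared distances from the empirical measures to the null, with harmonic weights, and rejects when the total reaches $1/\alpha$. Its level and its power both follow from the variance of a binomial proportion. The proof needs no large-deviation bound, no law of large numbers, no martingale, and no covering of the alternative. The same test works against the complement of any weakly closed null, and its statistic is a consistent $e$-process. We also give a short separate proof of the accompanying growth-rate theorem.
\end{abstract}

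\section{Introduction}

A test of power one may sample forever when the null hypothesis is true, but it must stop and reject when the null is false. Such tests grew out of Wald's sequential analysis \cite{wald}, were developed for nonparametric problems by Darling and Robbins \cite{darlingrobbins}, and are now a basic tool of anytime-valid inference \cite{savi}.

Let the observations be i.i.d.\ on a Polish space $\X$. Given a nonempty null class $\Pcal$ and an alternative class $\Qcal$, we want a stopping time $\tau$ with
\begin{equation}\label{eq:goal}
  \sup_{P\in\Pcal}P^\infty(\tau<\infty)\le\alpha,
  \qquad
  Q^\infty(\tau<\infty)=1\quad\text{for all }Q\in\Qcal.
\end{equation}
Ram and Ramdas \cite[Theorem 4.3]{rr} proved that one exists if
\[
  \Phi_\Pcal(R):=\inf_{P\in\Pcal}\KL(R\|P)
\]
is positive and weakly lower semicontinuous at every $Q\in\Qcal$. Their result covers every weakly compact $\Pcal$ against $\Pcal^c$. This paper reproves it under the same hypotheses.

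The earlier proofs split the alternative into countably many pieces, test each piece, and combine the tests. Ram and Ramdas cover $\Qcal$ by convex bounded-Lipschitz balls and extract a countable subcover by the Lindel\"of property. They obtain the level from Csisz\'ar's Sanov inequality \cite{csiszar84}, and the power from almost sure weak convergence of empirical measures. Ramdas \cite{ramdas} characterizes \eqref{eq:goal} by countable families of separating finite-block events, and gives a short proof of the weakly compact case through two-observation certificates. There the certificates are turned into a test by mixing blockwise betting processes and applying the strong law. The theorem can also be deduced from work of Boeken, Skapinakis, Genin and Mooij \cite{bsgm} on weakly closed nulls, which continues \cite{demboperes,ermakov,geninkelly}. They write the alternative as a countable union of finite intersections of sets $\{R:R(A)>q\}$, and divide the error probability among tests for these sets.

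Our proof has no such decomposition. We fix a weighted sum of squares $\rho$, whose value between the empirical measure $\Qh_t$ and the true law has mean at most $1/t$, and we threshold
\[
  E_n=\sum_{t=1}^n\frac{1}{t+1}\,\inf_{P\in\Pcal}\rho(\Qh_t,P).
\]
The test has level $\alpha$ because $\sum_t 1/(t(t+1))=1$, and it has power one because $\sum_t1/(t+1)=\infty$. The complete argument consists of Lemma~\ref{lem:weak} and Section~\ref{sec:main}.

The ingredients are old. Tests based on the distance from the empirical law to a hypothesis appear in Hoeffding and Wolfowitz \cite{hw} and in \cite{darlingrobbins}. Our $\rho$ is a squared variant of the distributional distance, whose infimum over a composite hypothesis is used by Ryabko \cite{ryabko}. Taking an infimum over the null is a standard way to build $e$-processes \cite{savi}, and weighted sums over time are used in \cite[Section 7]{rr}. Our contribution is to combine them so that one moment bound, applied once under the null and once under the alternative, proves the theorem.

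The paper has the following structure. Section~\ref{sec:prelim} fixes notation and records a fact about weak convergence. Section~\ref{sec:main} proves the theorem. Section~\ref{sec:closed} applies the same test to weakly closed nulls. Section~\ref{sec:regrow}, which is not needed for the main theorem, reproves the growth-rate result \cite[Theorem 7.2]{rr}.

\section{Preliminaries}\label{sec:prelim}

Write $\M_1(\X)$ for the Borel probability measures on the Polish space $\X$, and $\Rightarrow$ for weak convergence. Let $X_1,X_2,\dots$ be the coordinates of $\X^{\mathbb N}$, let $\Fcal_n=\sigma(X_1,\dots,X_n)$, and let $\Qh_n=n^{-1}\sum_{i\le n}\delta_{X_i}$. Expectation under the i.i.d.\ law $R^\infty$ is denoted by $\E_R$. The null $\Pcal\subseteq\M_1(\X)$ is an arbitrary nonempty set.

As usual, $\KL(R\|P)=\int\log(dR/dP)\,dR$ if $R\ll P$, and $\KL(R\|P)=\infty$ otherwise. We call $\Phi_\Pcal$ \emph{weakly lower semicontinuous at $Q$} if $\Phi_\Pcal(Q)\le\liminf_k\Phi_\Pcal(R_k)$ whenever $R_k\Rightarrow Q$. An \emph{$e$-process} for $\Pcal$ is a nonnegative adapted process $(E_n)$ with $\E_P[E_\sigma]\le1$ for all $P\in\Pcal$ and all stopping times $\sigma$. The value $\sigma=\infty$ is allowed, with $E_\infty:=\limsup_nE_n$.

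\begin{definition}\label{def:rho}
Fix a countable base for the topology of $\X$, and let $U_1,U_2,\dots$ list all finite unions of its members, including $\varnothing$, with repetitions allowed. For $R,R'\in\M_1(\X)$ put
\[
  \rho(R,R'):=\sum_{j\ge1}2^{-j}\bigl(R(U_j)-R'(U_j)\bigr)^2,
  \qquad
  \rho_\Pcal(R):=\inf_{P\in\Pcal}\rho(R,P).
\]
\end{definition}

We need one standard fact about weak convergence (compare \cite[Section 2]{billingsley}), and we include its proof.

\begin{lemma}\label{lem:weak}
If $R_k(U_j)\to Q(U_j)$ for every $j$, then $R_k\Rightarrow Q$. In particular, if $\rho_\Pcal(Q)=0$, then $Q$ is the weak limit of a sequence in $\Pcal$.
\end{lemma}

\begin{proof}
Every open set $G$ is an increasing union of sets from the list, so
\[
  \liminf_kR_k(G)\ge\sup_{j:\,U_j\subseteq G}Q(U_j)=Q(G).
\]
For continuous $f:\X\to[0,1]$, Fatou's lemma applied to $\int f\,dR_k=\int_0^1R_k(f>s)\,ds$ now gives $\liminf_k\int f\,dR_k\ge\int f\,dQ$. The same bound for $1-f$ shows that $R_k\Rightarrow Q$. For the last claim, take $P_k\in\Pcal$ with $\rho(Q,P_k)\to0$, so that $P_k(U_j)\to Q(U_j)$ for every $j$.
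\end{proof}

\section{A Power-One Sequential Test against Composite \texorpdfstring{$\Qcal$}{Q}}\label{sec:main}

For $\alpha\in(0,1)$ define
\begin{equation}\label{eq:test}
  E_n:=\sum_{t=1}^n\frac{\rho_\Pcal(\Qh_t)}{t+1},
  \qquad
  \tau_\alpha:=\inf\{n\ge1:E_n\ge1/\alpha\}.
\end{equation}
As a function of the vector $(\Qh_t(U_j))_{j\ge1}\in[0,1]^{\mathbb N}$, the quantity $\rho_\Pcal(\Qh_t)$ is an infimum of continuous functions, hence upper semicontinuous and Borel. So $(E_n)$ is adapted and $\tau_\alpha$ is a stopping time.

\begin{proposition}\label{prop:main}
The process $(E_n)$ is a nondecreasing $e$-process for $\Pcal$, and $\tau_\alpha$ has level at most $\alpha$. If $\rho_\Pcal(Q)>0$, then $E_n\to\infty$ and $\tau_\alpha<\infty$, $Q^\infty$-almost surely.
\end{proposition}

\begin{proof}
For any law $R$, let $S(R):=\sum_{t\ge1}\rho(\Qh_t,R)/(t+1)$. Under $R^\infty$, the proportion $\Qh_t(U_j)$ has mean $R(U_j)$ and variance at most $1/t$. Thus $\E_R[\rho(\Qh_t,R)]\le1/t$, and
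\begin{equation}\label{eq:moment}
  \E_R[S(R)]\le\sum_{t\ge1}\frac1{t(t+1)}=1.
\end{equation}

\emph{Level.} If $P\in\Pcal$, then $E_n\le S(P)$ for all $n$. By \eqref{eq:moment}, $(E_n)$ is an $e$-process, and Markov's inequality gives
\[
  P^\infty(\tau_\alpha<\infty)\le P^\infty\bigl(S(P)\ge1/\alpha\bigr)\le\alpha.
\]

\emph{Power.} Since $(a+b)^2\le2a^2+2b^2$, we have $\rho(Q,P)\le2\rho(\Qh_t,P)+2\rho(\Qh_t,Q)$. Take the infimum over $P\in\Pcal$, divide by $2(t+1)$, and sum over $t\le n$. This gives
\[
  E_n\ge\frac{\rho_\Pcal(Q)}2\sum_{t=1}^n\frac1{t+1}-S(Q).
\]
By \eqref{eq:moment}, $S(Q)$ is finite $Q^\infty$-almost surely. If $\rho_\Pcal(Q)>0$, the right side therefore tends to infinity almost surely.
\end{proof}

\begin{theorem}[Ram and Ramdas {\cite[Theorem 4.3]{rr}}]\label{thm:main}
Let $\Qcal\subseteq\M_1(\X)$, and suppose that for each $Q\in\Qcal$,
\begin{enumerate}
  \item $\Phi_\Pcal(Q)\in(0,\infty]$;
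  \item $\Phi_\Pcal$ is weakly lower semicontinuous at $Q$.
\end{enumerate}
Then for each $\alpha\in(0,1)$ the stopping time $\tau=\tau_\alpha$ satisfies \eqref{eq:goal}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:main}, it is enough to show that $\rho_\Pcal(Q)>0$ for $Q\in\Qcal$. If not, Lemma~\ref{lem:weak} gives $P_k\in\Pcal$ with $P_k\Rightarrow Q$. Since $\Phi_\Pcal$ vanishes on $\Pcal$, we get $0<\Phi_\Pcal(Q)\le\liminf_k\Phi_\Pcal(P_k)=0$, a contradiction.
\end{proof}

The same argument shows that $(E_n)$ is a nondecreasing $e$-process that diverges under every $Q\in\Qcal$. Such a process is obtained in \cite[Corollary 6.2]{rr} by a further aggregation of tests at different levels.

\section{Weak closedness suffices for power-one testing}\label{sec:closed}

The hypotheses on $\Phi_\Pcal$ served only to keep $Q$ out of the weak closure of $\Pcal$. We therefore also get the following statement, whose existence part is known from \cite{bsgm}.

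\begin{corollary}\label{cor:closed}
The level-$\alpha$ test $\tau_\alpha$ has power one against every law outside the weak closure of $\Pcal$. If $\Pcal$ is weakly closed, and in particular if it is weakly compact, then $\tau_\alpha$ has power one against $\Pcal^c$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:weak} gives $\rho_\Pcal(Q)>0$ for every $Q$ outside the weak closure, and Proposition~\ref{prop:main} applies. Weakly compact sets are closed because the weak topology is Hausdorff.
\end{proof}

The weakly compact case thus needs no property of relative entropy. The corollary also applies in cases where Theorem~\ref{thm:main} does not.

\begin{remark}
On $\X=\mathbb R$, let $\Pcal=\{\frac12\delta_{1/k}+\frac12\delta_k:k\ge2\}$. Half of the mass escapes to infinity as $k\to\infty$, so no sequence of distinct members converges weakly, and $\Pcal$ is weakly closed. Hence $\tau_\alpha$ has power one against $\delta_0$. However, $\Phi_\Pcal(\delta_0)=\infty$ while $\Phi_\Pcal(\delta_{1/k})\le\log2$, so $\Phi_\Pcal$ is not weakly lower semicontinuous at $\delta_0$.
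\end{remark}

\section{REGROW \texorpdfstring{$e$}{e}-process from finite partitions}\label{sec:regrow}

Theorem~\ref{thm:main} makes no claim about speed, and the process \eqref{eq:test} is slow, since $E_n\le\log(n+1)$. Ram and Ramdas also construct a process with the optimal exponential growth rate, using a countable cover of the alternative for each rational rate. Related results on this rate are in \cite{ramdas,degenneserre}. We show that the covers can be avoided here too, by replacing $\rho$ with relative entropy on a finite partition. The tools are classical: the multinomial likelihood ratio and the method of types \cite{hoeffding,csiszar98}, slowly refining partitions \cite{tusnady}, and a cellwise reweighting familiar from proofs of Sanov's theorem \cite{gor}.

We first recall the benchmark of \cite{rrgrowth}. Let $\mathcal R_n$ be the set of probability measures $R$ on $\X^n$ such that $\int Z\,dR\le1$ for every measurable $Z\ge0$ with $\sup_{P\in\Pcal}\int Z\,dP^n\le1$. Put
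\[
  a_n(Q):=\inf_{R\in\mathcal R_n}\KL(Q^n\|R).
\]
The bipolar inf-KL rate is $\lim_na_n(Q)/n$. Every $e$-process $(W_n)$ satisfies
\begin{equation}\label{eq:upper}
  \E_Q[\log W_n]\le a_n(Q)\le n\Phi_\Pcal(Q).
\end{equation}
The second inequality holds because $P^n\in\mathcal R_n$ for $P\in\Pcal$. For the first, take $R\in\mathcal R_n$ with $\KL(Q^n\|R)<\infty$ and let $\ell=dQ^n/dR$. From $\log u\le u-1$ we get $\E_Q[\log(W_n/\ell)]\le\int W_n\,dR-1\le0$, that is, $\E_Q[\log W_n]\le\KL(Q^n\|R)$.

Let $\pi_n$ be the partition of $\X$ generated by the sets $U_j$ with $j\le\log_4n$. It has at most $\sqrt n$ cells. With the conventions $0\log(0/p)=0$ and $q\log(q/0)=\infty$ for $q>0$, define
\[
  K_n(P):=\sum_{A\in\pi_n}\Qh_n(A)\log\frac{\Qh_n(A)}{P(A)},
  \qquad
  L_n:=\min\Bigl\{n,\ \inf_{P\in\Pcal}K_n(P)\Bigr\},
\]
and
\[
  E_n^\star:=\frac34+\frac14\sum_{t=1}^n\frac{e^{tL_t}}{t\,(t+1)^{1+\sqrt t}}.
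\]
The variable $L_n$ depends only on the cell counts, which take finitely many values, so it is $\Fcal_n$-measurable.

\begin{theorem}[Ram and Ramdas {\cite[Theorem 7.2]{rr}}]\label{thm:regrow}
The process $E^\star$ is a finite-valued nondecreasing $e$-process for $\Pcal$, and $E_n^\star\ge3/4$. If $\Phi_\Pcal$ is weakly lower semicontinuous at $Q$, then
\[
  \liminf_n\frac1n\log E_n^\star\ge\Phi_\Pcal(Q)\qquad Q^\infty\text{-almost surely},
\]
and
\[
  \lim_n\frac1n\E_Q[\log E_n^\star]=\lim_n\frac{a_n(Q)}n=\Phi_\Pcal(Q).
\]
\end{theorem}

\begin{proof}
\emph{Validity.} Fix $P\in\Pcal$. A vector $(c_A)_{A\in\pi_n}$ of cell counts with positive probability contributes
\[
  \frac{n!}{\prod_Ac_A!}\prod_{A:\,c_A>0}\Bigl(\frac{c_A}n\Bigr)^{c_A}
\]
to $\E_P[e^{nK_n(P)}]$. This is a multinomial probability, so it is at most one. There are at most $(n+1)^{\sqrt n}$ count vectors, and $L_n\le K_n(P)$. Hence $\E_P[e^{nL_n}]\le(n+1)^{\sqrt n}$, and
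\[
  \E_P[E_\infty^\star]\le\frac34+\frac14\sum_{t\ge1}\frac1{t(t+1)}=1.
\]
As $E^\star$ is nondecreasing, it is an $e$-process. Each $E_n^\star$ is finite because $L_t\le t$.

\emph{Growth.} By the strong law, $Q^\infty$-almost every path has $\Qh_n(U_j)\to Q(U_j)$ for all $j$. Fix such a path, and suppose that $\liminf_nL_n<r<\infty$. For infinitely many $n$ there is then $P_n\in\Pcal$ with $K_n(P_n)<r$. For these $n$, we have $P_n(A)>0$ whenever $\Qh_n(A)>0$, so we may define
\[
  R_n:=\sum_{A\in\pi_n:\,\Qh_n(A)>0}\Qh_n(A)\,P_n(\,\cdot\mid A).
\]
On each cell $A$ in this sum, $dR_n/dP_n=\Qh_n(A)/P_n(A)$. Therefore
\[
  \Phi_\Pcal(R_n)\le\KL(R_n\|P_n)=K_n(P_n)<r.
\]
Also $R_n(U_j)=\Qh_n(U_j)$ once $n\ge4^j$, so $R_n\Rightarrow Q$ along this subsequence by Lemma~\ref{lem:weak}. Lower semicontinuity gives $\Phi_\Pcal(Q)\le r$. We conclude that $\liminf_nL_n\ge\Phi_\Pcal(Q)$. The last summand of $E_n^\star$ shows that $n^{-1}\log E_n^\star\ge L_n-o(1)$, which proves the almost sure bound.

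Since $E_n^\star\ge3/4$, Fatou's lemma gives $\liminf_nn^{-1}\E_Q[\log E_n^\star]\ge\Phi_\Pcal(Q)$. Together with \eqref{eq:upper}, this identifies both limits.
\end{proof}

By \eqref{eq:upper}, no $e$-process has a larger expected growth rate. So $E^\star$ has zero asymptotic regret at all points of lower semicontinuity where $\Phi_\Pcal$ is finite, which is the REGROW property of \cite{rr}.

\section{Conclusion}

The theorem of Ram and Ramdas rests on two elementary facts. Its hypotheses keep each alternative at positive $\rho$-distance from the null, and the empirical measure has $\rho$-error at most $1/t$ in mean under every law. Harmonic weights turn these facts into one explicit test, which does not depend on $\Qcal$. Relative entropy and exponential bounds are needed only for the optimal growth rate, and there a multinomial count suffices.

\end{document}
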